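\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Lam}{\Lambda}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cp}{\mathrm{c}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{A short proof of the maximal velocity bound for long-range quantum many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal velocity bound of Lemm, Rubiliani, Sigal and Zhang for lattice bosons with long-range hopping and interactions. Both parts of their theorem follow, with the same velocity and decay rate, from one fact: the particle number weighted by an explicit moving front with power-law tails is exactly monotone in time. This is proved by one convexity inequality, without commutator expansions or iteration. The same front gives their bound on macroscopic transport and their light-cone approximation of the dynamics. In the latter, the interaction need not decay, and the error is linear instead of quadratic in the particle number.
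\end{abstract}

\maketitle

Non-relativistic quantum mechanics has no built-in speed limit, but lattice systems usually obey one. For quantum spins this is the theorem of Lieb and Robinson \cite{LR}. Their argument needs bounded local energies and so does not cover interacting bosons. Light cones for bosons are instead built on estimates of how fast the particles themselves move \cite{SHOE,FLS,FLS2,KVS}.

We consider bosons on a finite subset $\Lam$ of a lattice in $\Rb^d$, with Hamiltonian
\begin{equation}\label{H}
H=\sum_{x,y\in\Lam}h_{xy}a_x^*a_y+\frac12\sum_{x,y\in\Lam}w_{xy}a_x^*a_y^*a_ya_x .
\end{equation}
The hopping matrix $h$ is Hermitian, and $w$ is an arbitrary real matrix. The estimates involve $h$ through two moments,
\begin{equation}\label{moments}
\kappa=\max_{x}\sum_y|h_{xy}||x-y|,\qquad
\|h\|_p=\max_x\sum_y|h_{xy}||x-y|^{p+1}.
\end{equation}
If $|h_{xy}|\le C(1+|x-y|)^{-\alpha}$ and $0<p<\alpha-d-1$, both are bounded uniformly in $\Lam$.

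For these systems, Lemm, Rubiliani, Sigal and Zhang \cite[Theorem 1]{LRSZ} proved a maximal velocity bound (MVB) at every speed $v>\kappa$. Its first part covers long-range hopping and all states, with an error proportional to the total particle number. Its second part removes that error for finite-range hopping and states of controlled density. Their results on information propagation rest on this theorem.

Our purpose is to give a simpler proof of it. \textbf{Theorem \ref{thmMVB}} contains both parts, and Section \ref{secProof} proves it from scratch. As applications of the method, \textbf{Theorems \ref{thmPT} and \ref{thmLCA}} recover the macroscopic transport bound of \cite{LRSZ} and strengthen its light-cone approximation.

The original proof uses adiabatic spacetime localization observables (ASTLOs), which were developed in \cite{FLS,FLS2} from the propagation estimates of Sigal and Soffer \cite{SigSof}. One counts particles with a smooth moving cutoff and expands the commutator with $H$ to order $p$. Each order produces new cutoffs, and these are eliminated by a recursion \cite{SiZh}. For the second part, the supplement of \cite{LRSZ} sends the order to infinity, which requires band-limited cutoffs and control of all the combinatorial factors. See \cite{LRZ,LRZ2} for multiscale extensions and \cite{LeRu} for a review. We keep the idea of a moving weighted particle number. The new ingredient is a weight that leaves no remainder to estimate (Lemma \ref{lemFront}).

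Several elementary arguments are close to ours. The bound on the current in terms of densities is due to Schuch, Harrison, Osborne and Eisert \cite{SHOE}; see also \cite{Eis}. For free particles with long-range hopping, Tran et al.\ \cite{Tran} balance the hopping against the drift of a weight $(|x|-ut)_+^\beta$, for a sufficiently large speed $u$ and up to an additive error. Our lemma is a balance of this kind with no error and at any speed above $\kappa$. Recently, Elgart and Lemm \cite{EL} and Rubiliani, Shang and Kuwahara \cite{RSK} obtained density bounds, including higher moments and long-range hopping, from static weights and Gr\"onwall-type estimates. For bounds like the second part of the MVB, that argument is about as short as ours. But a static weight that varies on the scale $|t|$ is still of order one at the edge of the light cone, so it does not by itself give the decay required in the first part. The moving front gives both parts at once.

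\section{Setup and main result}\label{secSetup}

As in \cite{SiZh}, the unit of length is chosen so that distinct sites are at distance at least $1$. For a nonempty set $X\subset\Lam$, let
\[
d_X(x)=\min_{z\in X}|x-z|,\qquad X_\eta=\{x\in\Lam: d_X(x)\le\eta\},\qquad X^\cp=\Lam\setminus X .
\]
We write $n_x=a_x^*a_x$, $N_X=\sum_{x\in X}n_x$ and $N=N_\Lam$. A state is a functional $\omega(A)=\mathrm{Tr}(\rho A)$, where $\rho$ is a density matrix on Fock space. The dynamics is $\alpha_t(A)=e^{itH}Ae^{-itH}$, and $\omega_t=\omega\circ\alpha_t$.

The Hamiltonian and all observables below commute with $N$. We therefore compute in the finite-dimensional sectors $N=n$, where no domain questions arise. A sectorwise inequality between nonnegative operators can be evaluated in any state, with values in $[0,\infty]$.

\begin{theorem}[MVB]\label{thmMVB}
Let $p>0$ and $v>\kappa$. There is $C=C(p,\|h\|_p,\kappa,v)$ such that, for all $X\subset\Lam$, $\eta\ge1$ and $|t|<\eta/v$,
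\begin{equation}\label{master}
\alpha_t(N_X)\le 2N_{X_\eta}+C\sum_{x\notin X_\eta}d_X(x)^{-p}\,n_x .
\end{equation}
For the same $X$, $\eta$ and $t$, this has two consequences.

(i) Every state $\omega$ satisfies
\begin{equation}\label{MVB1}
\omega_t(N_X)\le 2\,\omega(N_{X_\eta})+C\eta^{-p}\omega(N).
\end{equation}

(ii) If $h_{xy}=0$ for $|x-y|>R$, there is $C'=C'(d,R,\kappa,v)$ such that every state with $0<a\le\omega(n_x)\le b$ for all $x$ satisfies
\begin{equation}\label{MVB2}
\omega_t(N_X)\le C'\,\frac ba\,\omega(N_{X_\eta}).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{LRSZ}. There $p\ge1$ is an integer, and (ii) is stated with $b^2/a^2$ and for $\eta$ above a threshold depending on $X$. Our constants grow as $v\downarrow\kappa$, as do the original ones (see the remarks in \cite[Section 2]{SiZh}), so we list $\kappa$ among their arguments. They do not depend on $\Lam$, $X$, $w$ or the state.

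\section{Applications}\label{secAppl}

The two theorems in this section are proved in the Supplemental Material. They are not used in the proof of Theorem \ref{thmMVB}.

\paragraph{Macroscopic particle transport.}
Let $\bar N_S=N_S/N$, with $\bar N_S=0$ on the vacuum, and let $P_{\bar N_S\ge\nu}$ be its spectral projection for $[\nu,\infty)$.

\begin{theorem}[Macroscopic MVB]\label{thmPT}
Let $p>0$ and $v>\kappa$. There is $C=C(p,\|h\|_p,\kappa,v)$ such that, for all $X\subset\Lam$, $\eta\ge1$, $|t|<\eta/v$ and $0\le\nu<\nu'$,
\begin{equation}\label{PT}
\alpha_t(P_{\bar N_X\ge\nu'})\le P_{\bar N_{X_\eta}\ge\nu}+\frac{C\eta^{-p}}{\nu'-\nu}.
\end{equation}
\end{theorem}

In a state with $\omega(P_{\bar N_{X_\eta}\ge\nu})=0$, this is \cite[Theorem 2]{LRSZ}. For bounds of a different type, exponentially small in $N$, see \cite{FLSZ,LiLe}.

\paragraph{Light-cone approximation.}
Let $\cB_X$ consist of the bounded operators that commute with $N$ and with $a_x,a_x^*$ for all $x\notin X$. Let $H_S$ be \eqref{H} with both sums restricted to $S$, and let $\alpha_t^S$ be its dynamics.

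\begin{theorem}[Light-cone approximation]\label{thmLCA}
Let $p>0$ and $v>2\kappa$. There is $C=C(p,\|h\|_p,\kappa,v)$ such that, if $\omega(N_{X^\cp})=0$, then for all $A\in\cB_X$, $\xi\ge1$ and $|t|<\xi/v$,
\begin{equation}\label{LCA}
\bigl|\omega\bigl(\alpha_t(A)-\alpha_t^{X_\xi}(A)\bigr)\bigr|\le C|t|\,\xi^{-p}\|A\|\,\omega(N_X).
\end{equation}
\end{theorem}

This implies \cite[Theorem 3]{LRSZ}, which has $\omega(N_X^2)$ on the right and also assumes decay of $w$.

\paragraph{Weak Lieb-Robinson bound.}
Theorem 4 of \cite{LRSZ} bounds $\omega([\alpha_t(A),B])$ for the same $\omega$ and $A$, and for $B\in\cB_Y$ with $Y$ far from $X$. Under these hypotheses the expectation is in fact zero. Since $B$ conserves $N$, it multiplies the vacuum by a scalar $\lambda$. It also commutes with $a_x^*$ for $x\in X$, so $B=\lambda$ on $\ker N_{X^\cp}$. Likewise $B^*=\bar\lambda$ there. The range of $\rho$ lies in this kernel, so $B\rho=\lambda\rho=\rho B$, and the claim follows from cyclicity of the trace.

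\section{Proof of the main result}\label{secProof}

\paragraph{The front.}
For $p>0$ and $L\ge1$, set
\begin{equation}\label{Fdef}
g(r)=(L+|r|)^{-p-1},\qquad F(r)=pL^p\int_r^\infty g(s)\,ds .
\end{equation}
Then $\int_\Rb g=2/(pL^p)$, the function $F$ is $C^1$ and decreases from $2$ to $0$, and
\begin{equation}\label{Ftail}
F(r)=(1+r/L)^{-p}\qquad(r\ge0).
\end{equation}
We call $\ell:\Lam\to\Rb$ $1$-Lipschitz if $|\ell(x)-\ell(y)|\le|x-y|$ for all $x,y$. The examples we need are $\pm d_X+\mathrm{const}$.

\begin{lemma}[Drift dominates hopping]\label{lemFront}
Let $c>\kappa$. There is $L=L(p,\|h\|_p,\kappa,c)\ge1$ such that, for every $1$-Lipschitz $\ell$ and every $x\in\Lam$,
\begin{equation}\label{front}
\sum_y|h_{xy}|\,\bigl|F(\ell(x))-F(\ell(y))\bigr|\le c\,|F'(\ell(x))| .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $\theta^{-p}\kappa<c$. If $|s-r|\le\delta$, convexity of $u\mapsto u^{p+1}$ gives
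\[
\frac1{g(r)}\le\Bigl(\theta\,\frac{L+|s|}{\theta}+(1-\theta)\,\frac{\delta}{1-\theta}\Bigr)^{p+1}
\le\frac{1}{\theta^{p}\,g(s)}+\frac{\delta^{p+1}}{(1-\theta)^{p}} .
\]
Multiplying by $pL^pg(r)g(s)$, we get
\[
|F'(s)|\le|F'(r)|\Bigl(\frac1{\theta^p}+\frac{\delta^{p+1}g(s)}{(1-\theta)^p}\Bigr).
\]
Take $r=\ell(x)$ and $\delta=|x-y|$, and integrate over $s$ between $\ell(x)$ and $\ell(y)$. This interval has length at most $\delta$, and the integral of $g$ over it is at most $2/(pL^p)$. Hence
\[
\bigl|F(\ell(x))-F(\ell(y))\bigr|\le|F'(\ell(x))|\Bigl(\frac{|x-y|}{\theta^p}+\frac{2\,|x-y|^{p+1}}{p(1-\theta)^pL^p}\Bigr).
\]
Summing against $|h_{xy}|$ proves \eqref{front} as soon as $L$ is so large that
\[
\frac{\kappa}{\theta^p}+\frac{2\,\|h\|_p}{p(1-\theta)^pL^p}\le c .\qedhere
\]
\end{proof}

The tails of $F$ are essential here. For a cutoff with compactly supported derivative, the right side of \eqref{front} vanishes at sites from which a particle can still hop into the front.

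\paragraph{Monotonicity.}
With $c$ and $L$ as in the lemma, define $\Phi(\ell)=\sum_xF(\ell(x))\,n_x$.

\begin{proposition}[Exact monotonicity]\label{propMono}
For every $1$-Lipschitz $\ell$ and every $t\in\Rb$,
\begin{equation}\label{mono}
\alpha_t(\Phi(\ell))\le\Phi(\ell-c|t|).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we may assume $t\ge0$. The interaction commutes with every $n_x$. So, for real $f$,
\begin{equation}\label{current}
i\Bigl[H,\sum_xf(x)n_x\Bigr]=\sum_{x,y}ih_{xy}\bigl(f(y)-f(x)\bigr)a_x^*a_y
\le\sum_xn_x\sum_y|h_{xy}||f(x)-f(y)| .
\end{equation}
Here we paired the terms $(x,y)$ and $(y,x)$ and used the Cauchy-Schwarz inequality $za_x^*a_y+\bar za_y^*a_x\le|z|(n_x+n_y)$.

Let $\ell_s=\ell-c(t-s)$. By \eqref{current} and Lemma \ref{lemFront},
\[
i[H,\Phi(\ell_s)]\le c\sum_x|F'(\ell_s(x))|\,n_x=-\partial_s\Phi(\ell_s).
\]
Thus $\partial_s\,\alpha_s(\Phi(\ell_s))\le0$. Comparing $s=t$ with $s=0$ gives \eqref{mono}.
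\end{proof}

\paragraph{Proof of Theorem \ref{thmMVB}.}
Take $c=(\kappa+v)/2$ and $\epsilon=1-c/v>0$. Since $F\ge0$ and $F(0)=1$, we have $N_X\le\Phi(d_X)$. Proposition \ref{propMono} gives
\[
\alpha_t(N_X)\le\sum_xF\bigl(d_X(x)-c|t|\bigr)\,n_x .
\]
For $x\in X_\eta$, the coefficient is at most $2$. For $x\notin X_\eta$, we have $c|t|\le(1-\epsilon)\eta\le(1-\epsilon)d_X(x)$. By \eqref{Ftail}, the coefficient is then at most $F(\epsilon d_X(x))\le(L/\epsilon)^pd_X(x)^{-p}$. This proves \eqref{master} with $C=(L/\epsilon)^p$.

Part (i) follows because $d_X>\eta$ outside $X_\eta$.

For part (ii), use \eqref{master} with $p=d+1$. Since $\|h\|_{d+1}\le R^{d+1}\kappa$, we can choose $L$, and hence $C$, in terms of $d,R,\kappa,v$. The sites are $1$-separated, so a ball of radius $r\ge1$ contains at most $(3r)^d$ of them. Summing over the shells $2^k\le|x-z|<2^{k+1}$, $k\ge0$, gives $\sum_{x\ne z}|x-z|^{-d-1}\le C_d:=2\cdot6^d$ for each $z\in\Lam$. Therefore
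\[
\sum_{x\notin X_\eta}\frac{\omega(n_x)}{d_X(x)^{d+1}}
\le b\sum_{z\in X}\sum_{x\ne z}\frac1{|x-z|^{d+1}}
\le C_d\,b\,|X|\le C_d\,\frac ba\,\omega(N_{X_\eta}).
\]
This proves \eqref{MVB2} with $C'=2+CC_d$. \qed

\section{Conclusions}

Both parts of the MVB of \cite{LRSZ} follow from the monotonicity \eqref{mono} of one explicit observable. The front has a fixed width, independent of $\eta$ and $t$, and its tails match the assumed moment of the hopping. The decay $\eta^{-p}$, previously obtained by expanding to order $p$ and iterating, is read off from these tails.

The argument uses only that the interaction commutes with the occupation numbers. The finite range in (ii) serves only to bound $\|h\|_{d+1}$, and a bound on $\|h\|_p$ for any $p>d$ would do. For power-law hopping this is the condition $\alpha>2d+1$ of \cite{LRZ}. Density bounds under weaker decay are proved in \cite{EL,RSK}.

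\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Here we prove Theorems \ref{thmPT} and \ref{thmLCA}. In both proofs we may assume $t\ge0$, by replacing $H$ with $-H$.

\subsection{Proof of Theorem \ref{thmPT}}

As in \cite{FLS}, we replace the spectral projections by a smoothed moving observable. We smooth by the standard multilinear extension of a threshold function, because Lemma \ref{lemFront} then applies to each particle separately.

Take $c$, $\epsilon$ and $L$ as in the proof of Theorem \ref{thmMVB}. The claim is trivial on the vacuum, so fix a particle number $n\ge1$. On wave functions of $\bx=(x_1,\dots,x_n)\in\Lam^n$, the Hamiltonian is the sum of one copy of $h$ for each coordinate and a multiplication operator. Write $\bx^{j,y}$ for $\bx$ with $x_j$ replaced by $y$. For a real function $G$ on $\Lam^n$, the inequality $2|\psi(\bx)\psi(\bx')|\le|\psi(\bx)|^2+|\psi(\bx')|^2$ gives the analogue of \eqref{current},
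\begin{equation}\label{currentn}
i[H,G]\le\sum_{j=1}^n\sum_y|h_{x_jy}|\,\bigl|G(\bx)-G(\bx^{j,y})\bigr| ,
\end{equation}
where the right side acts by multiplication.

Toss $n$ independent coins that show heads with probabilities $u_1,\dots,u_n$. Let $M(u_1,\dots,u_n)$ be the probability of at least $(\nu+\nu')n/2$ heads. The polynomial $M$ is symmetric, and on $[0,1]^n$ it is affine and nondecreasing in each variable. Put
\[
f_s(x)=\tfrac12F\bigl(d_X(x)+cs-\eta+\epsilon\eta/2\bigr)\in[0,1],\qquad
G_s(\bx)=M\bigl(f_s(x_1),\dots,f_s(x_n)\bigr).
\]
Then $|G_s(\bx)-G_s(\bx^{j,y})|=(\partial_jM)\,|f_s(x_j)-f_s(y)|$, where $\partial_jM\ge0$ is evaluated at $(f_s(x_1),\dots,f_s(x_n))$. By \eqref{currentn} and Lemma \ref{lemFront},
\[
\partial_sG_s+i[H,G_s]\le\sum_j(\partial_jM)\Bigl(\partial_sf_s(x_j)+\sum_y|h_{x_jy}||f_s(x_j)-f_s(y)|\Bigr)\le0 .
\]
Hence $\alpha_t(G_t)\le G_0$.

Let $\gamma=\frac12F(\epsilon\eta/2)$ and $\sigma=(\nu'-\nu)/2$. Outside $X_\eta$ we have $f_0\le\gamma$. On $X$ we have $f_t\ge1-\gamma$, because $ct\le(1-\epsilon)\eta$ and $F(-r)=2-F(r)$.

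Suppose fewer than $\nu n$ of the $x_j$ lie in $X_\eta$. To reach the threshold, at least $\sigma n$ of the other coins must show heads. At $s=0$ the expected number of such heads is at most $\gamma n$, so Markov's inequality gives $G_0(\bx)\le\gamma/\sigma$.

Suppose instead that at least $\nu'n$ of the $x_j$ lie in $X$. To miss the threshold, at least $\sigma n$ of their coins must show tails. At $s=t$ the expected number of such tails is at most $\gamma n$, so $1-G_t(\bx)\le\gamma/\sigma$.

Since $0\le G_s\le1$, these two bounds give
\[
\alpha_t(P_{\bar N_X\ge\nu'})\le\alpha_t(G_t)+\frac\gamma\sigma\le G_0+\frac\gamma\sigma\le P_{\bar N_{X_\eta}\ge\nu}+\frac{2\gamma}\sigma .
\]
By \eqref{Ftail}, this implies \eqref{PT} with $C=2(2L/\epsilon)^p$. \qed

\subsection{Proof of Theorem \ref{thmLCA}}

As in \cite{FLS2,SiZh}, we combine Duhamel's formula with a particle propagation bound. We split $H$ according to whether any particle lies outside $X_\xi$. The interaction respects this splitting and drops out of the error.

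All operators in \eqref{LCA} commute with $N$, and the right side is linear in $\omega$. It therefore suffices to treat a unit vector $\psi$ with exactly $n$ particles, all in $X$. Choose $c=(\kappa+v/2)/2$, so that $\kappa<c<v/2$, and take $L$ from Lemma \ref{lemFront}. Let $S=X_\xi$, let $P$ be the projection onto $\ker N_{S^\cp}$, and let $Q=1-P$. Since $A$ commutes with $N$ and with $n_x$ for $x\notin X$, it commutes with $P$, and with $\Phi(\ell)$ whenever $\ell$ is constant on $X$.

\subsubsection{Duhamel's formula}

Every term of $H$ that contains an annihilation operator at a site of $S^\cp$ vanishes on the range of $P$. Hence
\[
HP=H_SP+T,\qquad T=\sum_{x\notin S,\ y\in S}h_{xy}a_x^*a_yP=QHP .
\]
Put $H'=H-T-T^*=H_SP+QHQ$ and $A_s=e^{isH'}Ae^{-isH'}$. Then $A_s$ commutes with $P$, and $A_sP=\alpha_s^S(A)P$. With $\psi_r=e^{-irH}\psi$, differentiating $\langle\psi_r,A_{t-r}\psi_r\rangle$ gives
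\begin{equation}\label{duhamel}
\bigl\langle\psi,(\alpha_t(A)-\alpha_t^S(A))\psi\bigr\rangle=i\int_0^t\bigl\langle\psi_r,[T+T^*,A_{t-r}]\psi_r\bigr\rangle\,dr .
\end{equation}
Since $T=QTP$, the first half of the commutator satisfies
\begin{equation}\label{half}
\bigl|\langle\psi_r,(T+T^*)A_{t-r}\psi_r\rangle\bigr|\le\|Q\psi_r\|\,\bigl(\|TA_{t-r}P\psi_r\|+\|A\|\,\|T\psi_r\|\bigr).
\end{equation}
By complex conjugation, the second half satisfies the same bound with $A^*\in\cB_X$ in place of $A$.

\subsubsection{Bounds on $Q$ and $T$}

Define seminorms, increasing in $s$, by
\[
q_s(\chi)^2=\langle\chi,\Phi(\xi-d_X-cs)\chi\rangle .
\]
We claim that
\begin{equation}\label{QT}
\|Q\chi\|\le q_0(\chi),\qquad \|T\chi\|\le Kq_0(\chi),\qquad\text{where } K^2=2^p\kappa\|h\|_p .
\end{equation}
The first bound holds because $Q\le N_{S^\cp}\le\Phi(\xi-d_X)$. For the second, the terms of $T\chi$ with different $x$ are orthogonal, since each has its only particle outside $S$ at the site $x$. By Cauchy-Schwarz and $\sum_{y\ne x}|h_{xy}|\le\kappa$,
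\[
\|T\chi\|^2=\sum_{x\notin S}\Bigl\|\sum_{y\in S}h_{xy}a_yP\chi\Bigr\|^2\le\kappa\sum_{y\in S}\langle\chi,n_y\chi\rangle\sum_{x\notin S}|h_{xy}| .
\]
For $y\in S$ and $x\notin S$ we have $0\le\xi-d_X(y)\le|x-y|$ and $|x-y|\ge1$. As $L\ge1$, \eqref{Ftail} gives $F(\xi-d_X(y))\ge(2|x-y|)^{-p}$. Therefore $\sum_{x\notin S}|h_{xy}|\le2^p\|h\|_pF(\xi-d_X(y))$, which proves \eqref{QT}.

\subsubsection{Propagation}

Proposition \ref{propMono} gives $q_s(e^{-irH}\chi)\le q_{s+|r|}(\chi)$ for all real $r$. The same holds for $H_S$, since deleting hopping terms preserves \eqref{front}. The operators $A$ and $P$ commute with $\Phi(\xi-d_X-cs)$, so $q_s(A\chi)\le\|A\|q_s(\chi)$ and $q_s(P\chi)\le q_s(\chi)$. Apply these rules, one factor at a time, to $\psi_r$ and to
\[
A_{t-r}P\psi_r=e^{i(t-r)H_S}Ae^{-i(t-r)H_S}Pe^{-irH}\psi .
\]
For $0\le r\le t$, the total evolution time is at most $2(t-r)+r\le2t$. Hence
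\[
q_0(\psi_r)\le q_{2t}(\psi),\qquad q_0(A_{t-r}P\psi_r)\le\|A\|\,q_{2t}(\psi).
\]
By \eqref{half} and \eqref{QT}, the modulus of \eqref{duhamel} is at most $4Kt\|A\|\,q_{2t}(\psi)^2$. Finally, all $n$ particles of $\psi$ lie in $X$, and $t<\xi/v$. So \eqref{Ftail} gives
\[
q_{2t}(\psi)^2=nF(\xi-2ct)\le n\Bigl(\frac{L}{1-2c/v}\Bigr)^p\xi^{-p},
\]
and \eqref{LCA} follows. \qed

\end{document}
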